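\documentclass[11pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\wt}{\widetilde}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}

\title{Spectral Hypergraph Sparsifiers from Girth and a Union Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapralov, Krauthgamer, Tardos and Yoshida [FOCS'21] proved that every hypergraph on $n$ vertices has an $\epsilon$-spectral sparsifier with $O(n\epsilon^{-4}\log^3 n)$ hyperedges, computable in time $\wt O(mr+\poly(n))$ when the input has $m$ hyperedges of size at most $r$. Their proof and its later refinements first balance the effective resistances of an auxiliary graph and then run a chaining argument.

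We give a short, self-contained proof of this theorem, including the running time, that needs no effective resistances, no covering-number estimate and no chaining theorem.

The proof has two ingredients. First, greedy spanners supply coordinates in which the energy of each remaining hyperedge is the square of an $\ell_\infty$-Lipschitz function. Second, the total energy is an integral of the sizes of level sets, and all level sets are controlled by one union bound over the integer lattice.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $H=(V,E,w)$ be a hypergraph with positive weights. The \emph{energy} of a vector $x\in\RR^V$ is
\[
  Q_H(x):=\sum_{e\in E}Q_e(x),\qquad\text{where}\qquad Q_e(x):=w(e)\cdot\max_{u,v\in e}(x_u-x_v)^2 .
\]
For an ordinary graph this is the quadratic form of the Laplacian, and on indicator vectors it is the cut function. An \emph{$\epsilon$-spectral sparsifier} of $H$ is a hypergraph $\wt H$, obtained by deleting some hyperedges and reweighting the others, such that
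\begin{equation}\label{eq:sparsifier}
  \forall x\in\RR^V,\qquad |Q_{\wt H}(x)-Q_H(x)|\le\epsilon\cdot Q_H(x).
\end{equation}

Write $n=|V|$, $m=|E|$ and $r=\max_{e\in E}|e|$, and let $\wt O(\cdot)$ hide powers of $\log n$. Soma and Yoshida~\cite{SY19}, who introduced this notion, obtained sparsifiers with $\wt O(n^3/\epsilon^2)$ hyperedges. The bounds $\wt O(nr^3/\epsilon^2)$~\cite{BST19} and $\wt O(nr/\epsilon^{O(1)})$~\cite{KKTY21a} followed, and then Kapralov, Krauthgamer, Tardos and Yoshida~\cite{KKTY21b} eliminated the dependence on $r$.

Their proof has three parts. It spreads the weight of each hyperedge over a clique so as to balance effective resistances, using the number of spanning trees as a potential. It analyzes importance sampling by chaining, with nets provided by a theorem of Alon and Klartag~\cite{AK17}. Finally, it obtains the running time by preprocessing with~\cite{BST19} and applying a second balancing algorithm designed for widely separated weights. We prove the same theorem without any of these tools.

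\begin{theorem}[\cite{KKTY21b}]\label{thm:main}
Let $H$ be a weighted hypergraph and let $1/n\le\epsilon\le1/2$. Then $H$ has an $\epsilon$-spectral sparsifier with $O(n\epsilon^{-4}\log^3n)$ hyperedges. Moreover, a randomized algorithm running in time $\wt O(mr+\poly(n))$ finds one with probability at least $1-1/n$.
\end{theorem}

The proof uses two textbook facts: graphs without short cycles are sparse, and a sum of random signs is concentrated. Both are proved in Section~\ref{sec:prelims}, so no step depends on a cited result.

\subsection{Additional Related Work}

\paragraph{Other proofs.}
Smaller sparsifiers are known, and our contribution is the proof, not the bound. Lee~\cite{Lee23} and Jambulapati, Liu and Sidford~\cite{JLS23} achieve $O(n\epsilon^{-2}\log n\log r)$ hyperedges, the latter in time $\wt O(mr)$. They find the clique weights by log-determinant maximization and by an iteration on leverage scores, respectively, and analyze the sampling with Talagrand's generic chaining. A lighter analysis in~\cite{JLS23} uses the same weights together with covering-number estimates and Dudley's inequality. A preprint of Liu and Zhang~\cite{LZ26} announces the bound $O(n\epsilon^{-2}\log n)$, again by way of clique weights and generic chaining. Khanna, Li and Putterman~\cite{KLP25} remove the clique weights from the algorithm, but their analysis still uses them, along with the sampling theorem of~\cite{KKTY21b,JLS23,Lee23}.

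\paragraph{Sources of the ideas used here.}
The scheme of keeping a bundle of spanners, sampling the other edges uniformly, and repeating is due to Koutis and Xu~\cite{KX16}; spanners were used for spectral sparsification earlier by Kapralov and Panigrahy~\cite{KP12}. The work closest to ours is that of Oko, Sakaue and Tanigawa~\cite{OST23}, who brought this scheme to hypergraphs. For undirected hypergraphs they use spanners and the sampling theorem of~\cite{BST19}, and get $O(nr^3\epsilon^{-2}\log^2n)$ hyperedges. For directed hypergraphs they keep the heaviest hyperarcs through each vertex pair, and get $O(n^2\epsilon^{-2}\log^3(n/\epsilon))$ hyperarcs by a combinatorial chaining argument. Our algorithm is a variant of theirs, built on a version of the greedy spanner~\cite{ADDJS93}.

Letting each hyperedge pay for only one graph edge is an integral form of the weight assignments of Chen, Khanna and Nagda~\cite{CKN20}. From~\cite{KKTY21b} we take the principle of rounding a vector at a precision matched to the terms being counted, and the trick of measuring a hyperedge from one fixed vertex. Union bounds weighted by description length are familiar from learning theory, in the spirit of~\cite{BEHW87}. What we believe to be new is the analysis: using the edges of a spanner as the coordinates in which to round, and integrating over level sets as in Lemma~\ref{lem:signs}.

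\section{Preliminaries}\label{sec:prelims}

Hyperedges are distinct nonempty subsets of $V$, so $m\le\min(2^n,n^r)$. (Repeated hyperedges can first be merged by radix sorting, within the stated running time.) We assume that $n$ exceeds a suitable absolute constant, since otherwise $m=O(1)$ and we can output $H$. We make no assumption on connectivity or on the range of the weights. Comparing or adding two weights takes unit time.

Graphs are simple and are viewed as hypergraphs with hyperedges of size two. By $\dist_G(u,v)$ we mean the least \emph{number} of edges on a $u$--$v$ path in $G$, ignoring weights; it is $\infty$ if there is no path. We write $\log$ for $\log_2$ and fix
\[
  k:=2\lceil\log n\rceil\le3\log n.
\]

\subsection{Girth}

\begin{fact}\label{fact:girth}
A graph on $n$ vertices with no cycle of length at most $k$ has at most $2n$ edges.
\end{fact}
\begin{proof}
If it has more, then repeatedly deleting vertices of degree at most $2$ leaves a nonempty graph of minimum degree at least $3$. From any vertex of that graph there are at least $3\cdot2^{k/2-1}>n$ non-backtracking walks of length $k/2$, so two of them end at the same vertex. This cannot happen in a forest. Hence the at most $k$ edges of these two walks contain a cycle.
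\end{proof}

\subsection{Chernoff Bound}

By \emph{random signs} we mean independent uniform elements of $\{-1,1\}$.

\begin{fact}\label{fact:chernoff}
If $S$ is a sum of $\ell$ random signs and $\delta,s>0$, then
$\mathbb P\left(|S|>\delta\ell+\frac{s}{2\delta}\right)\le2\exp(-s)$.
\end{fact}
\begin{proof}
Apply Markov's inequality to $\exp(\pm2\delta S)$, whose mean is $\cosh(2\delta)^\ell\le\exp(2\delta^2\ell)$.
\end{proof}

\section{Technical Overview}

\paragraph{Random signs.}
Suppose that each hyperedge in a set $U\subseteq E$ is doubled or deleted according to a random sign $\sigma_e$. The energy changes by $\sum_{e\in U}\sigma_eQ_e(x)$, a signed sum of squared seminorms. Section~\ref{sec:signs} bounds such sums when the seminorms $N_e$ are dominated by the $\ell_\infty$ norm. The starting point is the identity
\[
  \sum_e N_e(y)^2=\int_0^\infty 2t\cdot\bigl|\{e: N_e(y)>t\}\bigr|\,dt .
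\]
Up to a relative change of $O(\delta)$ in the threshold, the level set at $t$ is determined by the integer vector $z(t)$ obtained by rounding $y/(\delta t)$ towards zero. In a union bound over all integer vectors, the cost of $z$ is proportional to $\|z\|_1$. Integrated against $2t\,dt$, these costs add up to a multiple of $\|y\|_2^2$.

\paragraph{Application to hypergraphs.}
Suppose that a graph $G$ joins any two vertices of any $e\in U$ by a short path of edges at least as heavy as $e$. Let $y$ list the weighted differences of $x$ across the edges of $G$. Then $\sqrt{Q_e(x)}$ is a seminorm of $y$ bounded by $O(\log n)\|y\|_\infty$, and $\|y\|_2^2=Q_G(x)$. Section~\ref{sec:bundle} builds $\lambda$ such graphs from disjoint sets of at most $2n$ hyperedges each, so that $Q_G(x)\le Q_H(x)/\lambda$ on average. Section~\ref{sec:main} deduces that all other hyperedges can be halved with error $O((\log^3n/\lambda)^{1/4})$, and repeats this with $\lambda\approx m/n$.

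\paragraph{Running time.}
We never take $\lambda$ above $\poly(n)$, so the graphs change only $\poly(n)$ times. Between changes, a hyperedge $e$ is processed with $|e|$ table lookups (Section~\ref{sec:time}).

\section{Warm-Up: Random Signs on Seminorms}\label{sec:signs}

The following lemma contains the whole concentration argument.

\begin{lemma}\label{lem:signs}
Let $(N_e)_{e\in U}$ be finitely many seminorms on $\RR^d$ with $N_e(y)\le\|y\|_\infty$ for all $y$, and let $(\sigma_e)_{e\in U}$ be random signs. Let $\delta>0$, $0<\eta<1$ and $L:=\ln(8d/\eta)$. Then with probability at least $1-\eta$,
\[
  \forall y\in\RR^d,\qquad
  \Bigl|\sum_{e\in U}\sigma_eN_e(y)^2\Bigr|\le5\delta\sum_{e\in U}N_e(y)^2+\frac{L}{\delta^3}\|y\|_2^2 .
\]
\end{lemma}

\begin{proof}
\textbf{The union bound.}
For $z\in\ZZ^d$ let $U_z:=\{e\in U: N_e(z)>1+1/\delta\}$. We claim that with probability at least $1-\eta$,
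\begin{equation}\label{eq:lattice}
  \forall z\in\ZZ^d,\qquad \Bigl|\sum_{e\in U_z}\sigma_e\Bigr|\le\delta|U_z|+\frac{L}{2\delta}\|z\|_1 .
\end{equation}
The inequality holds for $z=0$ because $U_0=\emptyset$. By Fact~\ref{fact:chernoff}, it fails for a given $z\ne0$ with probability at most $2\exp(-L\|z\|_1)$. An integer vector with $\|z\|_1=j$ is a sum of $j$ signed standard basis vectors, so there are at most $(2d)^j$ of them. The total failure probability is therefore at most $2\sum_{j\ge1}(2d\exp(-L))^j=2\sum_{j\ge1}(\eta/4)^j\le\eta$. From now on assume~\eqref{eq:lattice}, and fix any $y\in\RR^d$.

\medskip\noindent\textbf{Rounding.}
For $t>0$, let $z(t)\in\ZZ^d$ be $y/(\delta t)$ with every coordinate rounded towards zero, and put
\[
  q_e:=\int_0^\infty2t\cdot\mathbf 1[e\in U_{z(t)}]\,dt .
\]
The triangle inequality gives $|N_e(z(t))-N_e(y)/(\delta t)|\le\|z(t)-y/(\delta t)\|_\infty\le1$. Hence $e\in U_{z(t)}$ whenever $t<N_e(y)/(1+2\delta)$, and $e\notin U_{z(t)}$ whenever $t\ge N_e(y)$. It follows that
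\begin{equation}\label{eq:q}
  (1-4\delta)N_e(y)^2\le\frac{N_e(y)^2}{(1+2\delta)^2}\le q_e\le N_e(y)^2 .
\end{equation}
Also, $|z_j(t)|\le|y_j|/(\delta t)$ for all $t$, and $z_j(t)=0$ for $t>|y_j|/\delta$. Thus
\begin{equation}\label{eq:cost}
  \int_0^\infty2t\,\|z(t)\|_1\,dt\le\sum_{j=1}^d\int_0^{|y_j|/\delta}\frac{2|y_j|}{\delta}\,dt=\frac{2}{\delta^2}\|y\|_2^2 .
\end{equation}

\medskip\noindent\textbf{Integration.}
Apply~\eqref{eq:lattice} to $z(t)$, multiply by $2t$ and integrate. By~\eqref{eq:cost},
\[
  \Bigl|\sum_{e\in U}\sigma_eq_e\Bigr|
  \le\int_0^\infty2t\,\Bigl|\sum_{e\in U_{z(t)}}\sigma_e\Bigr|\,dt
  \le\delta\sum_{e\in U}q_e+\frac{L}{\delta^3}\|y\|_2^2 .
\]
Now replace each $q_e$ by $N_e(y)^2$. By~\eqref{eq:q}, the leftmost expression changes by at most $4\delta\sum_eN_e(y)^2$ and the rightmost one does not decrease.
\end{proof}

\section{Bundles of Spanners}\label{sec:bundle}

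Algorithm~\ref{alg:bundle} builds $\lambda$ weighted graphs. Each hyperedge either contributes a single edge to a single graph, or is placed in the set $U$ of unused hyperedges.

\begin{algorithm}[H]
\caption{Greedy construction of $\lambda$ spanners.}\label{alg:bundle}
\begin{algorithmic}[1]
\Procedure{Bundle}{$H=(V,E,w),\lambda$}
  \State $G_1,\ldots,G_\lambda\gets$ edgeless graphs on $V$; \ $U\gets\emptyset$
  \ForAll{$e\in E$, in order of non-increasing weight}
    \State $c_e\gets$ any vertex of $e$
    \If{$\dist_{G_i}(c_e,v)>k$ for some $v\in e$ and some $i$}\label{line:test}
      \State for one such pair $(v,i)$, add the edge $\{c_e,v\}$ to $G_i$ with weight $w(e)$
    \Else
      \State add $e$ to $U$
    \EndIf
  \EndFor
  \State \Return $(G_1,\ldots,G_\lambda,U)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:bundle}
The output of Algorithm~\ref{alg:bundle} has the following properties.
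\begin{enumerate}
\item Each $G_i$ has at most $2n$ edges, and $|E\setminus U|\le2n\lambda$.
\item $\sum_{i=1}^\lambda Q_{G_i}(x)\le Q_H(x)$ for all $x\in\RR^V$.
\item For all $i$, all $e\in U$ and all $u,v\in e$, the graph $G_i$ contains a $u$--$v$ path with at most $2k$ edges, each of weight at least $w(e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An edge is only added between vertices at distance more than $k$, so $G_i$ stays simple and never acquires a cycle of length at most $k$. Fact~\ref{fact:girth} gives the first property, since each hyperedge outside $U$ contributes one edge. The second holds because a hyperedge $e$ contributes at most one edge in total, and its energy is $w(e)(x_{c_e}-x_v)^2\le Q_e(x)$. For the third, consider the moment when $e$ entered $U$. Both $u$ and $v$ were within distance $k$ of $c_e$ in $G_i$, and all edges then present had weight at least $w(e)$.
\end{proof}

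\section{Hypergraph Sparsification}\label{sec:main}

We now prove the first part of Theorem~\ref{thm:main}. The sparsifier is produced by Algorithm~\ref{alg:main}, in which $C$ is a large absolute constant. We bound the size and the error for one call to \textsc{Halve}, and then add up the errors over all calls.

\begin{algorithm}[H]
\caption{Spectral sparsification by repeated halving.}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Halve}{$H=(V,E,w),\lambda$}
  \State $(G_1,\ldots,G_\lambda,U)\gets\textsc{Bundle}(H,\lambda)$
  \State draw random signs $(\sigma_e)_{e\in U}$, and negate all of them if their sum is positive
  \State for each $e\in U$, double $w(e)$ if $\sigma_e=1$ and delete $e$ if $\sigma_e=-1$
  \State \Return the resulting hypergraph
\EndProcedure
\Statex
\Procedure{Sparsify}{$H,\epsilon$}
  \While{$|E(H)|>M:=Cn\epsilon^{-4}\log^3n$}
    \State $\lambda\gets\min\bigl(n^9,\lfloor|E(H)|/(4n)\rfloor\bigr)$
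    \State $H\gets\textsc{Halve}(H,\lambda)$
  \EndWhile
  \State \Return $H$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:size}
If $H$ has $m$ hyperedges and $\lambda\le m/(4n)$, then the output of \textup{\textsc{Halve}}$(H,\lambda)$ always has at most $3m/4$ hyperedges.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bundle}(1), $|U|\ge m-2n\lambda\ge m/2$, and at least half of $U$ is deleted.
\end{proof}

\begin{lemma}\label{lem:error}
Let $1\le\lambda\le n^9$ and $\delta:=5(\log^3n/\lambda)^{1/4}$. With probability at least $1-n^{-3}$, the output of \textup{\textsc{Halve}}$(H,\lambda)$ is a $6\delta$-spectral sparsifier of $H$.
\end{lemma}
\begin{proof}
The output $\wt H$ satisfies $|Q_{\wt H}(x)-Q_H(x)|=|\sum_{e\in U}\sigma_eQ_e(x)|$. Negating all the signs does not change this quantity, so we may work with the independent signs originally drawn.

Fix $i$, write $w_i$ for the weights of $G_i$, and orient its edges arbitrarily. For $x\in\RR^V$, let $y(x)$ have the coordinate
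\[
  y(x)_f:=\sqrt{w_i(f)}\,(x_a-x_b)\qquad\text{for each edge $f=(a,b)$ of $G_i$.}
\]
By Lemma~\ref{lem:bundle}(1) we can pad with zeros so that $y(x)\in\RR^{2n}$. Note that $\|y(x)\|_2^2=Q_{G_i}(x)$.

For $e\in U$ and $u,v\in e$, fix a path $P$ as in Lemma~\ref{lem:bundle}(3). Telescoping along $P$, with signs given by the orientations, yields
\[
  \sqrt{w(e)}\,(x_u-x_v)=\sum_{f\in P}\pm\sqrt{\frac{w(e)}{w_i(f)}}\;y(x)_f=\langle p_{e,u,v},\,y(x)\rangle .
\]
The coefficient vector $p_{e,u,v}$ does not depend on $x$. It has at most $2k$ nonzero entries, all in $[-1,1]$. Therefore
\[
  N_e(y):=\frac1{2k}\max_{u,v\in e}|\langle p_{e,u,v},y\rangle|
\]
is a seminorm on all of $\RR^{2n}$, not just on vectors of the form $y(x)$, and it satisfies $N_e(y)\le\|y\|_\infty$ and $Q_e(x)=4k^2N_e(y(x))^2$.

Apply Lemma~\ref{lem:signs} with $d=2n$ and $\eta=n^{-12}$. Here $L=\ln(16n^{13})\le10\log n$, so $4k^2L\le360\log^3n\le\delta^4\lambda$. Multiplying the conclusion of that lemma by $4k^2$, we find that with probability at least $1-n^{-12}$,
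\begin{equation}\label{eq:one-graph}
  \forall x\in\RR^V,\qquad\Bigl|\sum_{e\in U}\sigma_eQ_e(x)\Bigr|\le5\delta\cdot Q_H(x)+\delta\lambda\cdot Q_{G_i}(x).
\end{equation}
Since $\lambda\le n^9$, this holds for all $i$ together with probability at least $1-n^{-3}$. Averaging~\eqref{eq:one-graph} over $i$ and using Lemma~\ref{lem:bundle}(2) bounds the left-hand side by $6\delta\cdot Q_H(x)$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
Let $m_j>M$ be the number of hyperedges at the start of round $j$ of \textsc{Sparsify}. By Lemma~\ref{lem:size}, each round multiplies the number of hyperedges by at most $3/4$. As $m\le2^n$, the algorithm stops after $T\le3n$ rounds with at most $M$ hyperedges, and $m_j\ge(4/3)^{T-j}M$ for all $j\le T$.

Round $j$ uses a value $\lambda_j\ge\min(n^9,m_j/(8n))$. Apply Lemma~\ref{lem:error} to each round, conditioned on the earlier ones. With probability at least $1-3n\cdot n^{-3}\ge1-1/n$, every round $j$ returns an $\epsilon_j$-spectral sparsifier of its input, where
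\[
  \epsilon_j:=30\Bigl(\frac{\log^3n}{\lambda_j}\Bigr)^{1/4}
  \le30\Bigl(\frac{\log^3n}{n^9}\Bigr)^{1/4}+30\Bigl(\frac{8n\log^3n}{m_j}\Bigr)^{1/4}.
\]
Since $1/n\le\epsilon$, and since $n$ and $C$ are large,
\[
  \sum_{j=1}^T\epsilon_j\le\frac{90}{n}\Bigl(\frac{\log^3n}{n}\Bigr)^{1/4}
  +30\epsilon\Bigl(\frac8C\Bigr)^{1/4}\sum_{s\ge0}\Bigl(\frac34\Bigr)^{s/4}\le\frac\epsilon2 .
\]
Hence $\prod_j(1-\epsilon_j)\ge1-\epsilon/2$ and $\prod_j(1+\epsilon_j)\le\exp(\epsilon/2)\le1+\epsilon$, which proves~\eqref{eq:sparsifier}.
\end{proof}

\section{Nearly Optimal Running Time}\label{sec:time}

It remains to implement the same algorithm quickly. We make no attempt to optimize the polynomial in $n$.

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:bundle} can be implemented in time $O(mr\log n+\lambda^2n^3)$.
\end{lemma}
\begin{proof}
Sorting by weight takes time $O(m\log m)$, which is $O(mr\log n)$ because $m\le n^r$. Maintain a table that stores, for each pair $u,v\in V$, an index $i$ with $\dist_{G_i}(u,v)>k$, or a mark that none exists. The test in Line~\ref{line:test} then takes $|e|$ lookups. Compute the table from scratch at the start and after each of the at most $2n\lambda$ edge insertions, by breadth-first search from every vertex of every $G_i$. Each $G_i$ has at most $2n$ edges, so one such computation takes time $O(\lambda n^2)$.
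\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
The success probability of \textsc{Sparsify} was established in Section~\ref{sec:main}. By Lemma~\ref{lem:time} and $\lambda_j\le n^9$, round $j$ takes time $O(m_jr\log n)+\poly(n)$. There are at most $3n$ rounds, and $\sum_jm_j\le4m$ by Lemma~\ref{lem:size}. The total time is $O(mr\log n)+\poly(n)$.
\end{proof}

\end{document}
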